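\documentclass[10pt]{extarticle}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,titlesec,hyperref}
\titleformat{\section}[hang]{\normalfont\large\bfseries\centering}{\S\,\thesection}{1em}{}
\titleformat{\subsection}[hang]{\normalfont\bfseries}{\S\,\thesubsection}{1em}{}
\hypersetup{hidelinks}
\newtheoremstyle{slanted}{1em}{1em}{\itshape}{}{\bfseries}{.}{.5em}{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{upright}{1em}{1em}{}{}{\bfseries}{.}{.5em}{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}[theorem]
\theoremstyle{upright}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate,1]{label={(\roman*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
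\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\jj}{\mathfrak j}
\newcommand{\cc}{\mathfrak c}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tr}{Tr}

\title{\textbf{\large Transversals of a Collection:\\ Any $n$-Absorbing Submodule is Strongly $n$-Absorbing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Secord proved that $n$-absorbing ideals of commutative rings are strongly $n$-absorbing. We prove three theorems, each valid over every commutative ring and each implying his. First, $n$-absorbing submodules of an arbitrary module are strongly $n$-absorbing. Second, one can pick an element from each ideal of any maximal collection so that these elements again form a collection. Third, an $(n+1)$-collection whose product survives at a prime of index greater than $n$ can be replaced by a principal one with nonzero product. We also give counterexamples to three further strengthenings. One of them answers a question of Badawi and Yousefian Darani on weakly $2$-absorbing ideals in the negative.
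\end{abstract}

\section{Introduction}\label{s:intro}

Let $\alpha$ be an ideal of a commutative ring $A$. For a finite list $C=[C_1,\dots,C_n]$ of ideals or of elements, write
\[\Pi C=\prod_i C_i\qquad\text{and}\qquad \Pi_jC=\prod_{i\ne j}C_i.\]
Following Secord \cite{Se}, a list of $n$ ideals is an \textit{$n$-collection} of $\alpha$ if $\Pi C\seq\alpha$ while no $\Pi_jC$ is contained in $\alpha$. A list of elements with the same property is a \textit{principal} collection. We call a principal collection $[f_1,\dots,f_n]$ of $\alpha$ a \textit{transversal} of $C$ if $f_i\in C_i$ for every $i$.

A collection $C$ \textit{lies below} a collection $C'$ if its entries are contained in entries of $C'$ occupying distinct positions. It is \textit{maximal} if it lies below only its own reorderings, and \textit{semimaximal} if this holds among collections of its own size.

Transversals need not exist. Take $\alpha=\gen{s^2+st+t^2,\,s^2t}$ in $\F_2[s,t]$ and $\m=\gen{s,t}$. Then $\m^4\seq\alpha$ and $st(s+t)\notin\alpha$, so $[\m,\gen s,\gen t,\gen{s+t}]$ is a collection. It has no transversal, because $s\cdot st$, $t\cdot t(s+t)$ and $(s+t)\cdot s(s+t)$ all belong to $\alpha$. However, it lies below the maximal collection $[\m,\m,\m,\m]$, which has the transversal $[s,s,s,s]$.

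A proper ideal is \textit{$n$-absorbing} if it has no principal $(n+1)$-collection, and \textit{strongly $n$-absorbing} if it has no $(n+1)$-collection. Badawi \cite{Ba} showed that these conditions agree for $n=2$, and Anderson and Badawi \cite{AB} conjectured that they always agree. A consequence of this conjecture, that $(\sqrt\alpha)^n\seq\alpha$ for $n$-absorbing $\alpha$, was proved by Choi and Walker \cite{CW} and by Donadze \cite{Do}. The conjecture itself was settled by Secord \cite[Theorem 3.5]{Se}:
\begin{itemize}[label={},leftmargin=10pt]
\item \textbf{(S).} An ideal of a commutative ring is $n$-absorbing if and only if it is strongly $n$-absorbing.
\end{itemize}

The same comparison between elements and ideals arises in two wider settings. The first is that of modules, studied by Yousefian Darani and Soheilnia \cite{DS}. A proper submodule $N$ of an $A$-module $E$ is \textit{$n$-absorbing} if, for every list $f$ of $n$ elements of $A$ and every $x\in E$,
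\[\Pi f\cdot x\in N\quad\Longrightarrow\quad \Pi f\cdot E\seq N\ \text{ or }\ \Pi_jf\cdot x\in N\text{ for some }j.\]
It is \textit{strongly $n$-absorbing} if, for every list $C$ of $n$ ideals and every submodule $L\seq E$,
\[\Pi C\cdot L\seq N\quad\Longrightarrow\quad \Pi C\cdot E\seq N\ \text{ or }\ \Pi_jC\cdot L\seq N\text{ for some }j.\]
For $E=A$ these are the earlier definitions.

In the second setting, zero products are ignored. A proper ideal is \textit{weakly $n$-absorbing} if each of its principal $(n+1)$-collections has product zero, and \textit{strongly weakly $n$-absorbing} if each of its $(n+1)$-collections does. Badawi and Yousefian Darani \cite{BD} asked whether these agree for $n=2$. Mostafanasab, Soheilnia and Yousefian Darani \cite{MSD} proved that they agree for all $n$ over $u$-rings, that is, rings in which an ideal contained in a finite union of ideals is contained in one of them.

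We prove the following statements, with no finiteness assumption on the ring or the module.
\begin{itemize}[label={},leftmargin=10pt]
\item \textbf{(A).} Every $n$-absorbing submodule is strongly $n$-absorbing.
\item \textbf{(B).} Every maximal collection has a transversal.
\item \textbf{(C).} If $C$ is an $(n+1)$-collection of $\alpha$ and $(\Pi C)_\p\ne0$ for some prime $\p$ with $|A/\p|>n$, then $\alpha$ has a principal $(n+1)$-collection with nonzero product.
\end{itemize}

Each of these implies (S). For (A), take $E=A$. For (B), pass to a finitely generated subring, where every collection lies below a maximal one \cite[Lemma 2.2]{Se}. For (C), pull the collection back to a polynomial ring over $\Z$ and take $\p=0$.

Our proofs build on the strategy of \cite{Se}, in which the maximal ideals of a collection are separated from its other entries and treated in an Artinian quotient. That argument applies to a carefully selected collection of largest size in a localization of a Noetherian ring. We replace its prime avoidance steps with an avoidance lemma for multilinear maps. This lemma needs neither localization nor a chain condition, and it can preserve the extra nonvanishing conditions in (A) and (C).

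\tableofcontents

\subsection{Summary}

Subsection \ref{s:prelim} records some elementary facts about collections. Section \ref{s:trans} leads to Proposition (\ref{criterion}), a criterion for the existence of transversals. Its two ingredients are a lemma on multiadditive maps and an avoidance lemma based on Neumann's theorem on coverings by cosets. We then deduce (B), which is Theorem (\ref{thmB}).

In Section \ref{s:main} we show how to turn an arbitrary collection into one satisfying the criterion. This gives our main result (A), which is Theorem (\ref{thmA}), and also (C), which is Theorem (\ref{thmC}).

Section \ref{s:counter} shows that the hypothesis on $\p$ in (C) cannot be dropped for any $n\ge2$, that (B) fails for semimaximal collections, and that (S) fails for noncommutative rings. The bound $|A/\p|>n$ in (C) is optimal for $n=2$. We do not know the optimal bound for $n\ge3$, and we state a conjecture about it.

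\subsection{Preliminaries on Collections}\label{s:prelim}

Rings have an identity, and are commutative except in Subsection \ref{s:noncomm}. A \textit{collection on} a module $L$ is a collection of $\ann(L)$. Thus $\Pi C\cdot L=0$ and $\Pi_jC\cdot L\ne0$ for all $j$. The empty list is a collection on the zero module. As in \cite{Se}, we put
\[\tilde C_j=\ann(\Pi_jC\cdot L)\supseteq C_j.\]
Replacing $C_j$ by $\tilde C_j$ gives another collection, and $C$ is semimaximal exactly when $C_j=\tilde C_j$ for all $j$. The following facts are standard; compare \cite[\S\S1.2, 2.1]{Se}.

\begin{lemma}\label{basic}
Let $C$ be a collection on $L$.
\begin{enumerate}
\item Replacing several entries of $C$ by their product gives a collection on $L$.
\item The entries of $C$ can be enlarged to give a semimaximal collection on $L$.
\item Any finite subset of $A$ lies in a Noetherian subring $B$ such that $[C_i\cap B]_i$ is a collection on the $B$-module $L$.
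\end{enumerate}
\end{lemma}
\begin{proof}
For (i), omitting several factors gives an ideal at least as large as omitting one of them. For (ii), replace $C_j$ by $\tilde C_j$ for each $j$ in turn. Later steps can only shrink $\tilde C_j$, which always contains $C_j$, so equality persists. For (iii), choose for each $j$ elements $f_{ij}\in C_i$, $i\ne j$, whose product does not kill $L$. Let $B$ be generated by these elements and the given subset.
\end{proof}

Suppose that a module $U$ is killed by a product of maximal ideals. By the Chinese Remainder Theorem, $U=\bigoplus_tU_t$, where the $\m_t$ are finitely many distinct maximal ideals and $U_t\ne0$ is killed by a power of $\m_t$. Let $e_t$ be least with $\m_t^{e_t}U_t=0$, and let $\MM(U)$ be the list containing $e_t$ copies of each $\m_t$. An ideal $D\not\seq\m_t$ satisfies $DV=V$ for every submodule $V\seq U_t$. In particular, $\MM(U)$ is a collection on $U$.

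\begin{lemma}\label{count}
With $U$ as above, let $D$ be a collection on a submodule $U'\seq U$. Then $|D|\le|\MM(U)|$, and the inequality is strict if $\Pi D\cdot U\ne0$.
\end{lemma}
\begin{proof}
Let $d_t$ count the entries of $D$ contained in $\m_t$. Since $U'=\bigoplus_t(U'\cap U_t)$, we can assign to each $j$ an index $t$ with $\Pi_jD\cdot(U'\cap U_t)\ne0$. This module is killed by $D_j$, so $D_j\seq\m_t$. It is therefore contained in $\m_t^{d_t-1}U_t$, so $d_t\le e_t$. Hence each $t$ is assigned at most $\min(d_t,e_t)$ times, and $|D|\le\sum_te_t$. If $\Pi D\cdot U_t\ne0$ for some $t$, then $d_t<e_t$ and the inequality is strict.
\end{proof}

\section{Transversals of a Collection}\label{s:trans}

We will divide the entries of a collection into two kinds. Maximal ideals with small residue field are handled by an explicit construction, and the others by avoidance.

\subsection{Deleting an Argument of a Multiadditive Map}

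For the multiplication map of a commutative ring, the next lemma is the combinatorial content of the theorem of Choi--Walker \cite{CW} and Donadze \cite{Do}. Prescribing the last entry allows a short induction, which does not use symmetry.

\begin{lemma}\label{deletion}
Let $V$ and $W$ be abelian groups, let $n\ge1$, and let $\varphi:V^n\to W$ be additive in each argument. Suppose that $v\in V$ and $\varphi(-,\dots,-,v)$ is not identically zero. Then there are $a_0,\dots,a_n\in V$ with $a_n=v$ and
\[\varphi(a_0,\dots,\widehat{a_j},\dots,a_n)\ne0\qquad(0\le j\le n).\]
\end{lemma}
\begin{proof}
For $n=1$ take $a_0=a_1=v$. Let $n\ge2$ and $\psi=\varphi(-,\dots,-,v)$. We need $a_0,\dots,a_{n-1}$ such that $\psi$ is nonzero on each of their $n$ deletions and $\varphi(a_0,\dots,a_{n-1})\ne0$.

If $\psi(-,\dots,-,v)$ is not identically zero, apply the induction hypothesis to $\psi$ with $a_{n-1}=v$. Then $\varphi(a_0,\dots,a_{n-1})=\psi(a_0,\dots,a_{n-2})\ne0$.

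Otherwise, apply it to $\psi$ with any admissible last entry. Adding $v$ to $a_{n-1}$ changes none of the $n$ values of $\psi$, but it changes $\varphi(a_0,\dots,a_{n-1})$ by $\psi(a_0,\dots,a_{n-2})\ne0$. So either $a_{n-1}$ or $a_{n-1}+v$ works.
\end{proof}

This recovers the local case of \cite[Lemma 2.13]{Se} in the form we need.

\begin{cor}\label{local}
Let $\m$ be an ideal, let $e\ge1$, and let $y$ be an element of a module with $\m^ey=0\ne\m^{e-1}y$. Then there is a principal $e$-collection on $Ay$ with entries in $\m$.
\end{cor}
\begin{proof}
If $e=1$, take $[0]$. Otherwise apply Lemma (\ref{deletion}) with $V=\m$ and $\varphi(a_1,\dots,a_{e-1})=a_1\cdots a_{e-1}y$.
\end{proof}

\subsection{Thin and Wide Modules}

Fix an integer $k\ge2$, whose value will be specified in each application. Call a prime $\p$ \textit{small} if $|A/\p|<k$. Small primes are maximal ideals. Let $\jj$ be their intersection, with $\jj=A$ if there are none. For all $z_1,\dots,z_k\in A$ we have $\prod_{s<t}(z_s-z_t)\in\jj$, so every prime containing $\jj$ is small.

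Call a module \textit{thin} if a power of $\jj$ kills it, and \textit{wide} otherwise. If $U$ is wide, then so is every $\jj^rU$. A module whose annihilator lies in a prime that is not small is wide. A multilinear map is \textit{wide} if its values generate a wide module.

We will use the following theorem of Neumann \cite{Ne}, with the bound due to Tomkinson \cite{To}.

\begin{lemma}\label{neumann}
If a group $G$ is the union of cosets $g_1G_1,\dots,g_sG_s$ of subgroups, and none of these cosets can be omitted, then $\bigcap_tG_t$ has index at most $s!$ in $G$.
\end{lemma}

The next lemma is in the spirit of the results of McCoy \cite{Mc} and Gottlieb \cite{Go} on unions of ideals and cosets. Put $d=k!$.

\begin{lemma}\label{cover}
Let $H_1,\dots,H_s$ be submodules of $U$ with $s\le k$, let $u\in U$, and let $r\ge0$. If $u+\jj^rU\seq\bigcup_tH_t$, then $\jj^{r+d}U\seq H_t$ for some $t$.
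\end{lemma}
\begin{proof}
Discard submodules until none can be omitted from the covering, and then factor out $\bigcap_tH_t$. The group $G=\jj^rU$ is irredundantly covered by the sets $G\cap(H_t-u)$, which are cosets of the subgroups $G\cap H_t$. By Lemma (\ref{neumann}), $|G|\le d$. Hence the finite module $V=\jj^{r+d}U$ satisfies $\jj V=V$.

By Nakayama's Lemma, an element of $\jj$ acts as the identity on $V$. Let $\eps$ be its $(r+d)$th power. Then $\eps u\in V$, so $\eps^2u=\eps u$. For $v\in V$, the element $u-\eps u+v$ lies in $u+G$, and hence in some $H_t$. Multiplying by $\eps$ gives $v\in H_t$. Thus $V=\bigcup_t(V\cap H_t)$.

Suppose that no $H_t$ contains $V$. Each $V/(V\cap H_t)$ then has a simple quotient $A/\m$. Since $\jj V=V$, we have $\jj\not\seq\m$, so $|A/\m|\ge k$. Counting nonzero elements gives $|V|-1\le k(|V|/k-1)=|V|-k$, which is impossible.
\end{proof}

We can now make several wide maps nonzero at once, while changing their arguments only by multiples of a prescribed power of $\jj$.

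\begin{lemma}\label{avoid}
Let $U_1,\dots,U_p$ be modules. Consider finitely many wide $A$-multilinear maps, each defined on the product of some of the $U_i$, such that each index $i$ occurs in at most $k$ of the maps. Given $u_i\in U_i$ and $r\ge0$, there are $u_i'\in u_i+\jj^rU_i$ at which all the maps are nonzero.
\end{lemma}
\begin{proof}
Put $\cc=\jj^{r+d}$. We choose the $u_i'$ in order, so that after substituting $u_1',\dots,u_i'$ none of the maps is killed by $\cc^{p-i}$. For $i=0$ this holds because the maps are wide, and for $i=p$ it is the conclusion.

Suppose that $u_1',\dots,u_{i-1}'$ have been substituted. For each map $\varphi$ involving $U_i$, let $H_\varphi$ be the submodule of those $u\in U_i$ for which $\cc^{p-i}\varphi(u,-)$ is identically zero. Since $\cc^{p-i+1}$ does not kill $\varphi$, we have $\cc U_i\not\seq H_\varphi$. By Lemma (\ref{cover}), some $u_i'\in u_i+\jj^rU_i$ lies in no $H_\varphi$. The maps not involving $U_i$ already satisfy the required condition.
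\end{proof}

\subsection{Constructing Transversals}

All three of our theorems come from the following criterion.

\begin{prop}\label{criterion}
Let $C$ be a collection on $L$. Let $I$ be the set of indices $i$ for which $C_i$ is a small prime, and let $J$ be the set of remaining indices. Assume that
\begin{enumerate}
\item $\Pi_jC\cdot L$ is wide for every $j\in J$, and
\item either $|J|<k$, or $|J|=k$ and $I=\emptyset$.
\end{enumerate}
Then there are $f_i\in C_i$ and $x\in L$ such that $f=[f_i]_i$ is a collection on $Ax$. If $F$ is a module for which $\Pi C\cdot F$ is wide, then we can also arrange that $\Pi f\cdot F\ne0$.
\end{prop}
\begin{proof}
Let $U=(\prod_{j\in J}C_j)L$, so that $[C_i]_{i\in I}$ is a collection on $U$. We first find $h_i\in C_i$, for all $i$, and $x_0\in L$ such that
\begin{equation}\label{first}
\Pi_ih\cdot x_0\ne0\qquad\text{for all }i\in I.
\end{equation}
If $I$ is empty, any choice will do. Otherwise, let $\m_1,\dots,\m_s$ be the distinct small primes in $C$, with multiplicities $e_1,\dots,e_s$. Choose $\eps_t\in A$ congruent to $1$ modulo $\m_t^{e_t}$ and to $0$ modulo $\m_{t'}^{e_{t'}}$ for $t'\ne t$. The $\eps_t$ act on $U$ as orthogonal idempotents with sum $1$, and $\m_t^{e_t}\eps_tU=0$. Since no copy of $\m_t$ can be omitted from the collection, $\m_t^{e_t-1}\eps_tU\ne0$. Hence there are $h_{jt}\in C_j$, for $j\in J$, and $x_t\in L$ such that
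\[y_t=\eps_t\Big(\prod_{j\in J}h_{jt}\Big)x_t\]
is not killed by $\m_t^{e_t-1}$. Put $h_j=\sum_t\eps_th_{jt}$ for $j\in J$ and $x_0=\sum_t\eps_tx_t$. Each term in the expansion of $(\prod_{j\in J}h_j)x_0$ is a product of some of the $\eps_t$ with an element of $U$. Orthogonality therefore gives $\eps_t(\prod_{j\in J}h_j)x_0=y_t$.

By Corollary (\ref{local}), there are $a_i\in\m_t$, indexed by the $e_t$ positions with $C_i=\m_t$, which form a collection on $Ay_t$. For these positions put $h_i=\eps_ta_i+1-\eps_t\in\m_t$. This element acts as $a_i$ on $\eps_tU$ and as the identity on the other summands. So if $C_i=\m_t$, then
\[\eps_t\,\Pi_ih\cdot x_0=\Big(\prod_{l\ne i,\ C_l=\m_t}a_l\Big)y_t\ne0,\]
which proves \eqref{first}.

Now let $r=|I|$, so that $\jj^rU=0$. Apply Lemma (\ref{avoid}) to the modules $C_i$, $L$ and $F$, starting from $h_i$, $x_0$ and $0$, and to the wide maps
\[(f,x)\mapsto\Pi_jf\cdot x\quad(j\in J),\qquad\qquad(f,z)\mapsto\Pi f\cdot z.\]
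The last map is omitted if no $F$ is given. A variable $f_i$ with $i\in I$ occurs in at most $|J|+1$ maps, the variable $z$ in one, and every other variable in at most $|J|$. By (ii), the lemma applies.

We obtain $f_i\in h_i+\jj^rC_i$, $x\in x_0+\jj^rL$ and $z$ at which all these maps are nonzero. For $i\in I$,
\[\Pi_if\cdot x-\Pi_ih\cdot x_0\in\jj^r\,\Pi_iC\cdot L\seq\jj^rU=0,\]
so $\Pi_if\cdot x\ne0$ by \eqref{first}. Finally, $\Pi f\cdot x\in\Pi C\cdot L=0$.
\end{proof}

The list $f$ is also a collection on $L$ itself, since $\Pi f\in\Pi C$ kills $L$. For $L=A/\alpha$, it is thus a transversal of $C$.

We next check that maximal collections satisfy the criterion. The argument adapts the proof of \cite[Lemma 2.4]{Se}, with thinness taking the place of the Noetherian hypothesis.

\begin{theorem}\label{thmB}
Every maximal collection of an ideal of a commutative ring has a transversal.
\end{theorem}
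\begin{proof}
Let $M$ be a maximal collection of $\alpha$, let $L=A/\alpha$, and take $k>|M|$. We have $M_j=\tilde M_j$ for every $j$, and these ideals are proper. By Proposition (\ref{criterion}), it is enough to show that an entry $M_j$ containing a power $\jj^r$ is a small prime.

We claim that if ideals $D,D'\supsetneq M_j$ satisfy $DD'\seq M_j$, then for some $t\ne j$,
\begin{equation}\label{split}
DD'\prod_{i\ne j,t}M_i\seq\alpha\qquad\text{and}\qquad D+D'\seq M_t.
\end{equation}
Indeed, replace $M_j$ by the two entries $D$ and $D'$. The product of the new list lies in $\alpha$, but by maximality the list is not a collection. So some entry can be omitted. It cannot be $D$ or $D'$, since neither is contained in $\tilde M_j$. This gives the first inclusion. As $M_j\seq D'$, it follows that $D\cdot\Pi_tM\seq\alpha$, so $D\seq\tilde M_t=M_t$. Likewise $D'\seq M_t$.

The ring $A/M_j$ has no nontrivial idempotent, because one would give $D,D'$ as above with $D+D'=A$. It has dimension zero, because every prime containing $M_j$ is small. Hence it is local. Put $\m=M_j+\jj$. Then $A/\m$ is a local quotient of $A/\jj$. The latter ring is reduced of dimension zero, hence von Neumann regular, so $A/\m$ is a field. Thus $\m$ is a small prime and $\m^r\seq M_j$.

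Suppose that $M_j\ne\m$. Since $\m$ is nilpotent modulo $M_j$, we have $(M_j:\m)\supsetneq M_j$. Apply \eqref{split} with $D=\m$ and $D'=(M_j:\m)$. The second inclusion forces $M_t=\m$, and the first becomes $D'\cdot\Pi_jM\seq\alpha$. Hence $D'\seq M_j$, a contradiction.
\end{proof}

\section{$n$-Absorbing Submodules are Strongly $n$-Absorbing}\label{s:main}

An arbitrary collection need not satisfy Proposition (\ref{criterion}), so we will replace its troublesome entries by small primes. If $A$ is Noetherian, then $\jj$ contains a product of small primes. Consequently, for every thin module $U$ the list $\MM(U)$ is defined and consists of small primes. This does not require $U$ to be finitely generated.

\begin{lemma}\label{refine}
Let $A$ be Noetherian and let $C$ be a semimaximal collection on $L$. Let $J$ be the set of $j$ for which $\Pi_jC\cdot L$ is wide, and put $H=\prod_{j\in J}C_j$. Then $HL$ is thin.

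For any module $W\supseteq L$ such that $HW$ is thin, let $C^W$ be the list $[C_j]_{j\in J}$ followed by $\MM(HW)$. Then:
\begin{enumerate}
\item $C^W$ is a collection on $W$. Its entries that are not small primes are those indexed by $J$, and $\Pi_jC^W\cdot W$ is wide for $j\in J$.
\item $\Pi C^W\supseteq\jj^rH$ for some $r\ge0$.
\item $|C^W|\ge|C|$, with strict inequality if $\Pi C\cdot W\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\notin J$, the ideal $C_i=\tilde C_i$ contains a power of $\jj$. The product of these ideals kills $HL$, so $HL$ is thin.

Statement (ii) holds with $r=|\MM(HW)|$. Since $\MM(HW)$ is a collection on $HW$, the product $\Pi C^W$ kills $W$ and none of the new entries can be omitted. For $j\in J$, the module $\Pi_jC^W\cdot W$ contains $\jj^r\,\Pi_jC\cdot L$. It is therefore wide, and in particular nonzero. As $C_j$ kills it, $C_j$ is not a small prime. This proves (i).

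For (iii), apply Lemma (\ref{count}) to the collection $[C_i]_{i\notin J}$ on $HL\seq HW$.
\end{proof}

\subsection{The Main Theorem}

It remains to control the action of the product on the ambient module $E$. In the wide case this is done by avoidance. In the thin case we gain an extra factor, which we absorb into the module element.

\begin{theorem}\label{thmA}
Let $E$ be a module over a commutative ring $A$, and let $n\ge1$. A submodule $N$ of $E$ is $n$-absorbing if and only if it is strongly $n$-absorbing.
\end{theorem}
\begin{proof}
One implication follows by taking principal ideals and cyclic submodules. For the other, replace $E$ by $E/N$, so that $N=0$, and suppose that $0$ is not strongly $n$-absorbing. Then there is an $n$-collection $C$ on a submodule $L\seq E$ with $\Pi C\cdot E\ne0$. We must find $x\in E$ and a principal $n$-collection $f$ on $Ax$ with $\Pi f\cdot E\ne0$. By Lemma (\ref{basic})(i), such a collection of any size $p\ge n$ will do.

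Choose $c_i\in C_i$ whose product does not kill $E$. By Lemma (\ref{basic})(iii), we may replace $A$ by a Noetherian subring containing the $c_i$. By Lemma (\ref{basic})(ii), we may then assume that $C$ is semimaximal. The condition $\Pi C\cdot E\ne0$ survives both steps. Take $k=n+1$, and let $J$ and $H$ be as in Lemma (\ref{refine}). Note that $|J|<k$.

Suppose first that $HE$ is wide. The collection $C^L$ has size at least $n$, and $\Pi C^L\cdot E\supseteq\jj^rHE$ is wide. Proposition (\ref{criterion}), applied to $C^L$ with $F=E$, gives the required $f$ and $x$.

Suppose instead that $HE$ is thin. Since $\Pi C\cdot E\ne0$, the collection $C^E$ has size $p+1$ for some $p\ge n$. Proposition (\ref{criterion}) gives $z\in E$ and a principal collection $[f_1,\dots,f_{p+1}]$ on $Az$. Put $x=f_{p+1}z$. Then $[f_1,\dots,f_p]$ is a collection on $Ax$, and its product does not kill $z$.
\end{proof}

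\begin{cor}
If $N$ is an $n$-absorbing submodule of $E$, then $(N:L)$ is a strongly $n$-absorbing ideal for every submodule $L\not\seq N$.
\end{cor}
\begin{proof}
If $[C_1,\dots,C_{n+1}]$ were a collection of $(N:L)$, then the ideals $C_1,\dots,C_n$ and the submodule $C_{n+1}L$ would show that $N$ is not strongly $n$-absorbing.
\end{proof}

\subsection{Weakly $n$-Absorbing Ideals}

The module $F$ in Proposition (\ref{criterion}) need not be related to $L$. Taking $F=A$ gives our third theorem.

\begin{theorem}\label{thmC}
Let $n\ge1$ and let $C$ be an $(n+1)$-collection of $\alpha$. If $(\Pi C)_\p\ne0$ for some prime $\p$ with $|A/\p|>n$, then $\alpha$ has a principal $(n+1)$-collection with nonzero product.
\end{theorem}
\begin{proof}
Put $L=A/\alpha$, $F=A$ and $k=n+1$. Choose $c_i\in C_i$ with $\ann(\prod_ic_i)\seq\p$, and choose $k$ elements of $A$ that are distinct modulo $\p$. Lemma (\ref{basic}) gives a Noetherian subring $B$ containing all these elements, and a semimaximal $(n+1)$-collection $D$ on the $B$-module $L$ with $c_i\in D_i$. We work over $B$. The annihilator of $\Pi D\cdot F$ lies in $\p\cap B$, which is not small. Hence $\Pi D\cdot F$ is wide.

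Apply Lemma (\ref{refine}) to $D$. The collection $D^L$ has size at least $n+1$, and $\Pi D^L\cdot F\supseteq\jj^r\,\Pi D\cdot F$ is wide. We have $|J|\le k$. If $|J|=k$, then $HL=0$ and $\MM(HL)$ is empty. So Proposition (\ref{criterion}) applies, and gives a principal collection on $A/\alpha$ of size at least $n+1$ with nonzero product. Lemma (\ref{basic})(i) reduces its size to $n+1$.
\end{proof}

\begin{cor}\label{weakly}
Every weakly $n$-absorbing ideal of $A$ is strongly weakly $n$-absorbing in each of the following cases:
\begin{enumerate}
\item every residue field of $A$ has more than $n$ elements;
\item $n!$ is not a zero divisor in $A$;
\item $A$ is Noetherian and has no nonzero finite ideal.
\end{enumerate}
\end{cor}
\begin{proof}
It is enough to show that for $a\ne0$, the ideal $\ann(a)$ lies in a prime of index greater than $n$. This is clear in case (i). In case (ii), choose a prime containing $\ann(a)$ but not $n!$. In case (iii), if every prime containing $\ann(a)$ had finite index, then $Aa$ would be finite.
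\end{proof}

Case (i) can also be obtained from a direct covering argument, as for $u$-rings in \cite{MSD}. The other two cases allow residue fields of any size.

\section{Some Counterexamples and a Conjecture}\label{s:counter}

\subsection{The Question of Badawi and Yousefian Darani}

Without its hypothesis on $\p$, Theorem (\ref{thmC}) fails for every $n\ge2$, even when $\Pi C\ne0$.

\begin{example}\label{exweak}
Let $A=\F_2[s,t]/\gen{t^2,s^2t,s^4}$. This is a local ring with basis $1,s,t,s^2,st,s^3$, whose maximal ideal $\m$ satisfies $\m^4=0$. Let $\alpha=\gen{s^2}$. Then $0\ne\m^3\seq\alpha$ and $st\notin\alpha$, so $\alpha$ is not strongly weakly $2$-absorbing.

Let $[a,b,c]$ be a principal collection of $\alpha$. Its entries are nonunits. A product of two elements of $\m$ lies outside $\alpha$ exactly when their linear parts are linearly independent. Hence the linear parts of $a,b,c$ are $s,t,s+t$ in some order, and $abc=st(s+t)=0$. Thus $\alpha$ is weakly $2$-absorbing.

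To pass from an example for $n$ to one for $n+1$, replace $\alpha\seq A$ by $\alpha\times0\seq A\times\F_2$. If a nonzero product lies in $\alpha\times0$, then at most $n$ of its factors are needed in the first coordinate, by Lemma (\ref{basic})(i), and one is needed in the second. So $\alpha\times0$ is weakly $(n+1)$-absorbing. If $C$ is an $(n+1)$-collection of $\alpha$ with nonzero product, then the ideals $C_i\times\F_2$ and $A\times0$ form an $(n+2)$-collection of $\alpha\times0$ with nonzero product.
\end{example}

The question in \cite{BD} therefore has a negative answer. By Corollary (\ref{weakly}), every counterexample has $\F_2$ as a residue field. We expect the same to be true for larger $n$.

\begin{conjecture}
Theorem (\ref{thmC}) remains true with $|A/\p|>2$ in place of $|A/\p|>n$.
\end{conjecture}

We have not been able to decide the remaining range $3\le|A/\p|\le n$.

\subsection{Semimaximal Collections}

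Every collection lies below a semimaximal one of the same size, so it is natural to ask whether Theorem (\ref{thmB}) holds for these. It does not.

\begin{prop}
Some ideal of a polynomial ring in finitely many variables over $\F_2$ has a semimaximal collection with no transversal.
\end{prop}
\begin{proof}
Let $\Tr:\F_4\to\F_2$ be the trace, whose kernel is $\{0,1\}$. Let $\Omega=\{1,\dots,n\}\times\{1,\dots,2n\}$, and write $j(w)$ for the first coordinate of $w\in\Omega$. For large $n$ there are $c_{wi}\in\F_4^\times$, indexed by $w\in\Omega$ and $1\le i\le n$, with the following properties, where $c_w=\prod_ic_{wi}$.
\begin{enumerate}
\item For $w\ne w'$ and $b,b'\in\F_4^\times$, there is $l\notin\{j(w),j(w')\}$ with $c_{wl}=b$ and $c_{w'l}=b'$.
\item For each $j$ and each nonempty $S\seq\{1,\dots,n\}\setminus\{j\}$, there is $w$ with $j(w)=j$ and $\Tr(c_w\sum_{i\in S}c_{wi})\ne0$.
\end{enumerate}
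Indeed, choose the $c_{wi}$ independently and uniformly at random. Then (i) fails with probability at most $36n^4(8/9)^{n-2}$. In (ii), for a given $w$ the sum is nonzero with probability at least $2/3$. The factor $c_{wj}$ makes $c_w$ uniform and independent of this sum, so the trace is nonzero with probability at least $4/9$. Hence (ii) fails with probability at most $n2^n(5/9)^{2n}$. Both bounds tend to zero.

Let $\tau$ run through the three-element subsets of $\Omega$, each taken four times. Let $A$ be the polynomial ring over $\F_2$ in $x_1,\dots,x_n$ and in two variables $u_\tau,v_\tau$ for each $\tau$. Let $\m$ be generated by all the variables, and put
\[D_\tau=\gen{u_\tau,v_\tau},\qquad C_j=\gen{x_j}+\m^2+\sum_\tau D_\tau.\]
For all $w$ and $\tau$, choose a nonzero linear form $\lambda_{w\tau}$ on $\F_2u_\tau+\F_2v_\tau$, in such a way that the three forms with $w\in\tau$ are distinct. Let $R=\F_4[T,\{\eps_\tau\}_\tau]/\gen{\{\eps_\tau^2\}_\tau}$ and $\eps=\prod_\tau\eps_\tau$. Define $\pi_w:A\to R$ by
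\[x_{j(w)}\mapsto0,\quad x_i\mapsto c_{wi}T\ \ (i\ne j(w)),\quad u_\tau\mapsto\lambda_{w\tau}(u_\tau)\eps_\tau,\quad v_\tau\mapsto\lambda_{w\tau}(v_\tau)\eps_\tau.\]
The additive group
\[Q_w=\{\delta T^n\eps:\delta\in\F_4,\ \Tr(c_{w,j(w)}\delta)=0\}+T^{n+1}\eps R\]
is stable under multiplication by $\pi_w(A)$, since constant terms in $\pi_w(A)$ lie in $\F_2$. So $\alpha=\bigcap_w\pi_w^{-1}(Q_w)\cap\bigcap_\tau D_\tau$ is an ideal of $A$.

We claim that the $C_j$ and the $D_\tau$ together form a semimaximal collection of $\alpha$. Modulo the $\eps_\tau$, we have $\pi_w(C_i)\seq\gen T$ for all $i$ and $\pi_w(C_{j(w)})\seq\gen{T^2}$. The full product therefore maps into $T^{n+1}\eps R$, and lies in $\alpha$. The prime $D_\tau$ contains $\alpha$ and no other entry, so $\tilde D_\tau=D_\tau$. An ideal strictly containing $C_j$ contains some $y=\sum_{i\in S}x_i$ with $S$ as in (ii). Take $w$ from (ii), and take $g_\tau\in\{u_\tau,v_\tau\}$ with $\lambda_{w\tau}(g_\tau)=1$. Then $\pi_w(y\prod_{i\ne j}x_i\prod_\tau g_\tau)\notin Q_w$, so $y\notin\tilde C_j$. Hence $\tilde C_j=C_j$. As all the entries are proper ideals, the claim follows.

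Now take any $f_i\in C_i$ and $g_\tau\in D_\tau$, and let $h_l$ be their product with $f_l$ omitted. We will find $l$ with $h_l\in\alpha$. Let $\nu(w)$ count the $\tau$ for which $\lambda_{w\tau}$ kills the linear part of $g_\tau$, so that $\pi_w(\prod_\tau g_\tau)\in T^{\nu(w)}\eps R$. If $\nu(w)\ge2$, then $\pi_w(h_l)\in T^{n+1}\eps R\seq Q_w$ for every $l$.

Every vector of $\F_2^2$ is killed by one of the three nonzero linear forms. Hence the values of $\nu$ on any three-element subset of $\Omega$ sum to at least $4$, and at most two elements $w$ have $\nu(w)\le1$.

For such a $w$, let $\delta_w$ be the coefficient of $T^2\eps$ in $\pi_w(f_{j(w)}\prod_\tau g_\tau)$. For $i\ne j(w)$, the coefficient of $T$ in $\pi_w(f_i)$ is $0$ or $c_{wi}$. So for $l\ne j(w)$ we have
\[\pi_w(h_l)\in\delta T^n\eps+T^{n+1}\eps R,\qquad\text{where}\quad c_{w,j(w)}\delta\in\{0,\ \delta_wc_w/c_{wl}\}.\]
Thus $\pi_w(h_l)\in Q_w$ whenever $\delta_w=0$ or $c_{wl}=\delta_wc_w$. By (i), one value of $l$ works for all the exceptional $w$. Since $h_l$ also lies in every $D_\tau$, it lies in $\alpha$.
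\end{proof}

\subsection{Noncommutative Rings}\label{s:noncomm}

The definitions in (S) make sense for two-sided ideals of any ring, provided the order of the factors is kept. For $n=1$, the nontrivial implication says that completely prime ideals are prime. We finish by showing that it fails for $n=4$.

\begin{example}
Let $S=\F_2[x_1,x_2,x_3]$ and $Z=\bigoplus_{j=1}^3S/\gen{x_j}$. Let $V\seq Z$ consist of $(0,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. Put $U=V\otimes_{\F_2}S$ and $W=S$, and write $\bar f\in\F_2$ and $\bar u\in V$ for the constant terms of $f\in S$ and $u\in U$. Direct expansion shows that
\[(f,u,w,z)(f',u',w',z')=(ff',\ \bar fu'+uf',\ \bar fw'+wf',\ \bar fz'+zf'+\bar uw')\]
makes $R=S\oplus U\oplus W\oplus Z$ an associative ring with identity. Let $\n$ and $\m$ be the two-sided ideals defined by $f=0$ and by $\bar f=0$.

The five two-sided ideals
\[U\oplus Z,\qquad W\oplus Z,\qquad x_1S\oplus\n,\qquad x_2S\oplus\n,\qquad x_3S\oplus\n\]
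have product $VSx_1x_2x_3=0$. Omitting one of the first two leaves a nonzero product, because $U$ and $W$ are free right $S$-modules. Omitting $x_jS\oplus\n$ leaves a product with nonzero $j$th coordinate in $Z$. So the zero ideal is not strongly $4$-absorbing.

To see that it is $4$-absorbing, suppose that $a_0\cdots a_4=0$, where $a_i=(f_i,u_i,w_i,z_i)$. Since $S$ is a domain, some factor lies in $\n$. Let $a_i$ be the last one. We use the formula
\[a_hb=\bar f_hb+(0,0,0,\bar u_hw)\qquad\text{for }b=(0,u,w,z)\in\n.\]
\begin{enumerate}
\item Suppose that two factors before $a_i$ lie in $\m$. As $\m^2\n=0$, we may omit any factor other than these two and $a_i$.
\item Suppose that exactly one factor $a_h$ before $a_i$ lies in $\m$. Then $a_0\cdots a_i=\bar u_hw_i\in Z$, and any other factor before $a_i$ may be omitted. If there is no such factor, then $i=1$. The element $\bar u_0w_1$ has at most two nonzero coordinates, each lying in a domain. So two of $a_2,a_3,a_4$ suffice to kill it.
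\item Suppose that no factor before $a_i$ lies in $\m$. Then $a_0\cdots a_i\equiv a_i$ modulo $Z$. Since $f_l\ne0$ for $l>i$, and $U\oplus W$ is free, we must have $a_i\in Z$. Any factor before $a_i$ may now be omitted. If $i=0$, then three of the four later factors suffice to kill the three coordinates of $a_0$.
\end{enumerate}
In each case one factor can be omitted, so the zero ideal of $R$ is $4$-absorbing.
\end{example}

\end{document}
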